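\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Newton polyhedra and the semicontinuity\\ of Durfee-type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\mu-np_g$ is upper semicontinuous in Newton non-degenerate
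families of $n$-dimensional hypersurface singularities, and that the
constant $n$ is optimal. For such families of surfaces we also obtain the
optimal correction of Durfee's conjecture on the semicontinuity of the
signature.
\end{abstract}

\section{Introduction}\label{sec:1}

In this paper we ask how much the Milnor number must grow when a singularity
degenerates to one of larger geometric genus. For $n\geq 2$ let
$f\colon(\CC^{n+1},0)\to(\CC,0)$ have an isolated critical point, with Milnor
number $\mu=\mu(f)$ and spectral numbers
$\alpha_1,\ldots,\alpha_\mu\in(0,n+1)$. The integers
\begin{equation}
h_k(f)=\sharp\{j \mid k-1<\alpha_j\leq k\}\qquad(1\leq k\leq n+1)
\end{equation}
are the dimensions of the graded pieces of the Hodge filtration on the
vanishing cohomology, and $h_1(f)$ is the geometric genus $p_g(f)$
(Saito \cite{Sa1}). If $f$ deforms to a germ $g$, we write
$\Delta\mu=\mu(f)-\mu(g)$, and similarly for other invariants. The
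semicontinuity of the spectrum, due to Varchenko \cite{Va} and Steenbrink
\cite{St2}, gives $\Delta h_k\geq0$ for all $k$, and hence
$\Delta\mu\geq\Delta p_g$.

For surfaces, Durfee \cite{Du} conjectured that $6p_g\leq\mu$, and also that
the signature $\sigma$ of the Milnor fiber satisfies $\Delta\sigma\leq0$.
Kerner-N\'emethi \cite{KN} disproved the second conjecture by Newton
non-degenerate examples. On the other hand, Liu-Yau-Zhang \cite{LYZ} recently
proved the following strong form of the higher-dimensional analogue of the
first one. If $f$ has multiplicity $d$ and $n\geq3$, then
\begin{equation}\label{Yau}
\mu(f)-(d-1)^{n+1}\geq(n+1)!\left\{p_g(f)-\binom{d}{n+1}\right\}
\end{equation}
(see their introduction for the case $n=2$ and for other recent work).
This is the inequality $\Delta\mu\geq(n+1)!\,\Delta p_g$ for one particular
deformation, that of $f$ to an ordinary $d$-fold point. Two questions remain.
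Which constant can replace $(n+1)!$ for other deformations, and which
inequality can replace $\Delta\sigma\leq0$? In the Newton non-degenerate case,
the inequality $\Delta\mu\geq0$ and its equality case have been studied in
connection with Arnold's problem on the monotonicity of Newton numbers
(see \cite{BKW}, \cite{Fu}, \cite{LMS}). We answer both questions in this
case. Denote by $\Gamma_+(f)$ the Newton polyhedron of $f$.

\begin{theorem}\label{MAIN}
Let $f$ and $g$ be convenient non-degenerate germs on $\CC^{n+1}$
such that $\Gamma_+(f)\subset\Gamma_+(g)$.
\begin{enumerate}
\item We have $\Delta h_k\geq\Delta p_g$ for $1\leq k\leq n$, and
\begin{equation}\label{mainineq}
\Delta\mu\geq n\,\Delta p_g.
\end{equation}
\item For every $n\geq2$ there is such a pair with $\Delta p_g=1$ and
$\Delta\mu=n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{SIG}
Assume moreover that $n=2$.
\begin{enumerate}
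\item We have $\Delta\sigma\leq\Delta p_g\leq\frac12\Delta\mu$.
\item For every $k\geq2$ there is such a pair with $\Delta\sigma=k-2$,
$\Delta p_g=k-1$ and $\Delta\mu=2k$. Hence the constants in
$\Delta\sigma\leq\Delta p_g$ and $\Delta\sigma\leq\frac12\Delta\mu$ are
optimal.
\end{enumerate}
\end{theorem}

The inclusion of Newton polyhedra holds for the special and the general member
of any one-parameter family of germs. Conversely, for a pair as above and
small $\varepsilon\neq0$, the germ $f+\varepsilon g$ is non-degenerate with
Newton polyhedron $\Gamma_+(g)$. Thus, for $c\geq0$, the invariant $\mu-cp_g$
is upper semicontinuous in non-degenerate families if and only if $c\leq n$.
In particular \eqref{Yau} does not extend to arbitrary deformations in any
dimension. For $n=2$ the inequality \eqref{mainineq} holds for all
deformations, because $\mu-2p_g$ is the negative index of the Milnor lattice
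\cite{Du}. We do not know whether non-degeneracy can be dropped from
\eqref{mainineq} for $n\geq3$, or from $\Delta\sigma\leq\Delta p_g$.

Theorem \ref{MAIN} (i) is an analogue of Hibi's lower bound theorem \cite{Hi}
for lattice polytopes. The region between two Newton boundaries is not convex,
however, and the coordinate subspaces contribute to $h_k$ with alternating
signs. We deal with both difficulties in Section \ref{sec:3}, by a version of
Stanley's local $h$-polynomials \cite{Stan} for half-open cones. (For the
absolute theory and its use in the study of monodromies, see Katz-Stapledon
\cite{KS} and Stapledon \cite{Stap}.) In Section \ref{sec:4} we deduce the
inequalities by removing lattice points from $\Gamma_+(g)$ one at a time.
The examples are constructed in Section \ref{sec:5}.

\section{Notation and known results}\label{sec:2}

Let $N\geq2$, and write $\ZZ_+$ and $\RR_+$ for the non-negative integers
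and reals. A Newton polyhedron is a set $\Gamma=\conv(Q+\RR_+^N)$ with
$Q\subset\ZZ_+^N\setminus\{0\}$. It is convenient if it meets every coordinate
axis. Each facet of a convenient $\Gamma$ either lies in a coordinate
hyperplane, or is compact and has an equation $\langle a,u\rangle=1$ in which
all entries of $a$ are positive. Let $\A(\Gamma)$ be the set of these vectors
$a$, and put
\begin{equation}
\varphi_\Gamma(u)=\min_{a\in\A(\Gamma)}\langle a,u\rangle
\qquad(u\in\RR_+^N).
\end{equation}
This function is concave, and $\Gamma=\{\varphi_\Gamma\geq1\}$. We call a
point positive if all its coordinates are positive. For
$E\subset\{1,\ldots,N\}$, the notation $u_E=0$ means that $u_i=0$ for all
$i\in E$.

The Newton polyhedron $\Gamma_+(f)$ of a germ $f$ is obtained by taking for
$Q$ the support of $f$. The germ is convenient if $\Gamma_+(f)$ is. It is
non-degenerate if its truncations to the compact faces of $\Gamma_+(f)$ have
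no critical point in $(\CC^*)^N$. Every convenient Newton polyhedron belongs
to some non-degenerate germ \cite{Ko}.

\begin{theorem}[\cite{Ko}, \cite{Sa2}, \cite{St1}, \cite{VK}]\label{SP}
Let $f$ be a convenient non-degenerate germ on $\CC^N$ and
$\Gamma=\Gamma_+(f)$. Then
\begin{equation}\label{spec}
\sum_{j=1}^{\mu}t^{\alpha_j}=\sum_{E\subset\{1,\ldots,N\}}
(-1)^{\sharp E}(1-t)^{N-\sharp E}
\sum_{u\in\ZZ_+^N,\ u_E=0}t^{\varphi_\Gamma(u)}.
\end{equation}
In particular $p_g(f)$ is the number of positive lattice points $u$ with
$\varphi_\Gamma(u)\leq1$.
\end{theorem}

We denote by $H_\Gamma(t)$ the right hand side of \eqref{spec} with each
$\varphi_\Gamma(u)$ replaced by $\lceil\varphi_\Gamma(u)\rceil$. Thus
$H_\Gamma(t)=\sum_kh_k(f)t^k$.

Next let $N=3$, and let $\mu_0$ be the nullity of the intersection form of the
Milnor fiber. By \cite{Du} we have
\begin{equation}\label{sigma}
\sigma=4p_g-\mu-\mu_0.
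\end{equation}
For a positive lattice point $u$, set $\omega_\Gamma(u)=2$ if $u$ lies in the
relative interior of a facet of $\Gamma$, $\omega_\Gamma(u)=1$ if it lies on
a closed edge, and $\omega_\Gamma(u)=0$ otherwise. Then
\begin{equation}\label{null}
\mu_0=\sum_u\omega_\Gamma(u).
\end{equation}
Indeed, $\mu_0$ is the number of Jordan blocks of the monodromy for the
eigenvalue $1$. By \eqref{spec} and the symmetry of the spectrum, their total
size is twice the number of $u$ with $\omega_\Gamma(u)>0$. They have size at
most $2$, and the number of blocks of size $2$ is the number of $u$ with
$\omega_\Gamma(u)=1$ (see Matsui-Takeuchi \cite{MT}).

\medskip

Finally we recall some toric geometry from \cite{CLS}. Let $C\subset\RR^N$ be
a pointed rational polyhedral cone of dimension $N$, and $\Sigma$ a rational
simplicial fan with support $C$. Let $B$ be the set of primitive generators of
its rays and $B^\circ=B\cap\Int C$. We identify a cone of $\Sigma$ with the
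set of its generators. Assume that $\Sigma$ is quasi-projective. That is, there
is a convex function $\ell\colon C\to\RR$, integral on lattice points, whose
domains of linearity are the maximal cones of $\Sigma$.

Let $A$ be the quotient of $\RR[x_b\ (b\in B)]$ by the monomials whose support
is not a cone. It is a graded algebra over $S=\RR[z_1,\ldots,z_N]$ through
\begin{equation}\label{action}
z_i\longmapsto\sum_{b\in B}b_ix_b.
\end{equation}
For a graded $S$-module $M$ we put $\overline M=M/(z_1,\ldots,z_N)M$. Let
$D_b$ be the invariant divisors of the toric variety of $\Sigma$. For
$b\in B^\circ$ the divisor $D_b$ is complete, and intersection numbers with it
define a linear form $\deg_b$ on the part of degree $N-1$ of $\overline A$.
The element $\xi=\sum_b\ell(b)x_b$ corresponds to an ample divisor. Therefore,
for $b'\neq b$, the number
\begin{equation}
q_{bb'}=\deg_b(x_{b'}\xi^{N-2})
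\end{equation}
is positive if $\{b,b'\}\in\Sigma$, and zero otherwise. The next lemma is
proved by the classical argument for intersection matrices of exceptional
curves (compare Mumford \cite{Mu}).

\begin{lemma}\label{IND}
For each $1\leq k\leq N-1$, the elements $x_b\xi^{k-1}$ $(b\in B^\circ)$ are
linearly independent in $\overline A$.
\end{lemma}

\begin{proof}
We may multiply a relation by $\xi^{N-1-k}$ and apply the forms $\deg_b$. So
it suffices to show that the matrix $(q_{bb'})_{b,b'\in B^\circ}$ is
invertible. Take a linear form $m$ which is positive on $C\setminus\{0\}$.
By \eqref{action} we have $\sum_{b'\in B}m(b')q_{bb'}=0$. Suppose that
$(y_{b'}m(b'))_{b'\in B^\circ}$ is a non-zero vector in the kernel, and set
$y_{b'}=0$ for $b'\notin B^\circ$. We may assume that $\max y>0$. If the
maximum is attained at $b$, then
\begin{equation}
\sum_{b'\neq b}(y_{b'}-y_b)\,m(b')\,q_{bb'}=0,
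\end{equation}
so it is attained also at all neighbors of $b$. The graph formed by the
two-dimensional cones is connected and $B\neq B^\circ$. This is a
contradiction.
\end{proof}

\section{Lattice points in half-open cones}\label{sec:3}

In this section, inequalities between polynomials are understood
coefficientwise. Fix a proper subset $J\subsetneq\{1,\ldots,N\}$ and a
non-empty finite set $\A$ of rational vectors with positive entries. Set
\begin{align}
C&=\{z\in\RR^N \mid z_i\geq0\ (i\in J),\ \langle a,z\rangle\geq0\ (a\in\A)\},
\label{cone}\\
C^+&=\{z\in C \mid \langle a,z\rangle>0\ (a\in\A)\},
\end{align}
and assume that $C$ is pointed. For $E\subset J$, the face
$C_E=C\cap\{z_E=0\}$ contains $\RR_+^N\cap\{z_E=0\}$, so it has dimension
$N-\sharp E$. Let $\Sigma$ be a quasi-projective simplicial fan with support
$C$. Let $\psi\colon C\to\RR$ be the function which is linear on its cones and
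equal to $1$ on $B$. We will estimate the series
\begin{equation}\label{Phi}
\Phi(t)=\sum_{E\subset J}(-1)^{\sharp E}(1-t)^{N-\sharp E}
\sum_{z\in C_E\cap C^+\cap\ZZ^N}t^{\lceil\psi(z)\rceil}.
\end{equation}

\begin{proposition}\label{KEY}
The series $\Phi(t)$ is a polynomial, and
\begin{equation}\label{key1}
\Phi(t)\geq\sharp B^\circ\cdot(t+t^2+\cdots+t^{N-1}).
\end{equation}
Moreover, if $\nu_E$ is the number of $(N-\sharp E)$-dimensional cones of
$\Sigma$ in $C_E$, then
\begin{equation}\label{key2}
\Phi(1)\geq\sum_{E\subset J}(-1)^{\sharp E}\nu_E.
\end{equation}
\end{proposition}

For the proof we need two lemmas. Let $\Sigma^+$ be the set of cones whose
relative interiors lie in $C^+$. These relative interiors partition $C^+$, and
a cone of $\Sigma$ which has a face in $\Sigma^+$ belongs to $\Sigma^+$. Fix
$\rho\in\Sigma$, and let $J_\rho$ be the set of $i\in J$ such that $z_i$
vanishes on $\rho$. For a monomial $x^e$ in the variables $x_b$ we put
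$\tau(e)=\supp(e)\cup\rho$.

\begin{definition}
For $E\subset J_\rho$, let $M_E$ be the vector space whose basis consists of
the monomials $x^e$ such that $\tau(e)$ is a cone of $\Sigma^+$ contained in
$C_E$. We let $x_b$ act by multiplication, a product outside this basis being
replaced by zero.
\end{definition}

Thus $M_E$ is a quotient of two monomial ideals. By \eqref{action} it is a
graded module over $S_E=S/(z_i\ (i\in E))$.

\begin{lemma}\label{FREE}
The graded $S_E$-module $M_E$ is free. Its rank is the number of
$(N-\sharp E)$-dimensional cones of $\Sigma$ in $C_E$ which contain $\rho$.
\end{lemma}

\begin{proof}
We use a shelling, as in \cite[Section 5.2]{Ful}. Since $J$ is a proper
subset, there is a vector $\eta\in\RR^N$ such that
\begin{equation}
\eta_E=0,\qquad\eta_i>0\ \ (i\in J\setminus E),\qquad
\langle a,\eta\rangle<0\ \ (a\in\A).
\end{equation}
For $z\in C_E$, we have $z+\varepsilon\eta\in C_E$ for small $\varepsilon>0$ if
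and only if $z\in C^+$. For each maximal cone $\gamma$ in $C_E$ write
$\eta=\sum_{b\in\gamma}c_bb$. Choosing $\eta$ generically, we may assume that
no $c_b$ is zero. Put $r(\gamma)=\{b\in\gamma \mid c_b<0\}$. Let $z$ lie in the
relative interior of a cone $\tau$. Then $z+\varepsilon\eta\in\gamma$ for small
$\varepsilon>0$ if and only if
\begin{equation}\label{interval}
r(\gamma)\subset\tau\subset\gamma,
\end{equation}
and in this case $z+\varepsilon\eta$ is in the relative interior of $\gamma$.
Hence the intervals \eqref{interval} partition the set of cones of $\Sigma^+$
contained in $C_E$.

Let $\ell_\gamma$ be the linear function on $\{z_E=0\}$ which agrees with
$\ell$ on $\gamma$. Suppose that $\tau$ satisfies \eqref{interval} and lies
also in another maximal cone $\gamma'$ in $C_E$. Then
$\ell_\gamma(z)=\ell_{\gamma'}(z)$, while the strict convexity of $\ell$ gives
$\ell_\gamma(z+\varepsilon\eta)>\ell_{\gamma'}(z+\varepsilon\eta)$.
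Therefore $\ell_{\gamma'}(\eta)<\ell_\gamma(\eta)$.

Now order the maximal cones $\gamma\supset\rho$ in $C_E$ by increasing values
of $\ell_\gamma(\eta)$. By the last inequality, the monomials $x^e$ for which
$\tau(e)$ belongs to one of the first $j$ intervals span a submodule of $M_E$.
The successive quotients of this filtration are
\begin{equation}
\Big(\prod_{b\in r(\gamma)\setminus\rho}x_b\Big)\cdot\RR[x_b\ (b\in\gamma)],
\end{equation}
on which the other variables act by zero. Each of them is free of rank one
over $S_E$, because the generators of $\gamma$ form a basis of $\{z_E=0\}$.
\end{proof}

By the type of a monomial $x^e\in M_\emptyset$ we mean the set of $i\in J$
such that $z_i$ vanishes on $\tau(e)$. It is a subset of $J_\rho$, and $M_E$
is spanned by the monomials whose type contains $E$. For $E\subset E'$,
discarding the monomials whose type does not contain $E'$ defines an
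$S$-linear projection $M_E\to M_{E'}$. We set
\begin{equation}
L_\rho(t)=\sum_{E\subset J_\rho}(-1)^{\sharp E}(1-t)^{N-\sharp E}\Hilb(M_E;t)
=\sum_{E\subset J_\rho}(-1)^{\sharp E}\Hilb(\overline{M_E};t),
\end{equation}
where $\Hilb$ is the Hilbert series and the second equality follows from
Lemma \ref{FREE}. The next lemma is a half-open version of the non-negativity
theorem of \cite{Stan}. Its proof is modeled on the decomposition of pure
sheaves on fans in \cite{BBFK}.

\begin{lemma}\label{POS}
The polynomial $L_\rho(t)$ is the Hilbert series of the subspace of
$\overline{M_\emptyset}$ spanned by the monomials of type $\emptyset$.
In particular $L_\rho(t)\geq0$.
\end{lemma}

\begin{proof}
For each $E\subset J_\rho$, consider the subspace of $\overline{M_E}$ spanned
by the monomials of type $E$, and choose among them a basis $\G_E$. We claim
that
\begin{equation}\label{basis}
\bigsqcup_{E\subset E'\subset J_\rho}\G_{E'}
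\end{equation}
is a basis of $\overline{M_E}$. By Lemma \ref{FREE} it is then also an
$S_E$-basis of $M_E$. The lemma follows from this claim by M\"obius inversion.

We prove the claim by descending induction on $E$. Take a linear relation among
the elements \eqref{basis} in $\overline{M_E}$. Its projections to
$\overline{M_{E\cup\{i\}}}$ $(i\in J_\rho\setminus E)$ show that only elements
of $\G_E$ occur in it. Hence it is trivial.

It remains to show that the class in $\overline{M_E}$ of a monomial $y$ of type
$E'\supset E$ lies in the span of \eqref{basis}. We use a second induction, on
$\sharp E'$. The case $E'=E$ holds by the choice of $\G_E$. If $E'\neq E$, the
first induction gives an equality
\begin{equation}
y=\sum_w s_ww\quad\text{in }M_{E'},
\end{equation}
where $w$ ranges over the sets $\G_{E''}$ with $E''\supset E'$, and $s_w$ is a
polynomial in the $z_i$ with $i\notin E'$. Let $i\in J_\rho\setminus E'$, and
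project this equality to $M_{E'\cup\{i\}}$. The monomial $y$ goes to zero, as
do the $w$ whose type does not contain $i$. The remaining $w$ go to a basis,
so their coefficients $s_w$ are divisible by $z_i$.

Now form the element $y'=y-\sum_ws_ww$ in $M_E$. It projects to zero in
$M_{E'}$. By the divisibility just proved, it also projects to zero in
$M_{E\cup\{i\}}$ for every $i\in J_\rho\setminus E'$. So $y'$ is a combination
of monomials whose types are proper subsets of $E'$, and the second induction
applies to them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KEY}]
We decompose lattice points as in Betke-McMullen \cite{BM}. For
$\rho\in\Sigma$ let $\beta_\rho(t)=\sum_wt^{\lceil\psi(w)\rceil}$, where $w$
ranges over the lattice points $\sum_{b\in\rho}c_bb$ with $0<c_b<1$. For the
zero cone we have $\beta_0(t)=1$. A lattice point $z$ in the relative interior
of a cone $\tau$ is uniquely of the form $w+\sum_be_bb$, where $w$ is such a
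point for a face $\rho$ of $\tau$, $e_b\in\ZZ_+$ and
$\supp(e)\cup\rho=\tau$. Since
$\lceil\psi(z)\rceil=\lceil\psi(w)\rceil+\sum_be_b$, we obtain
\begin{equation}\label{box}
\Phi(t)=\sum_{\rho\in\Sigma}\beta_\rho(t)L_\rho(t)\geq L_0(t)
\end{equation}
by Lemma \ref{POS}. Setting $t=1$ and using Lemma \ref{FREE}, we get
\eqref{key2}.

For $\rho=0$ the module $M_\emptyset$ is an ideal of $A$. If $b\in B^\circ$,
then $x_b\xi^{k-1}$ is a combination of monomials of type $\emptyset$. For
$1\leq k\leq N-1$ these elements are independent in $\overline A$ by Lemma
\ref{IND}, hence also in $\overline{M_\emptyset}$. By Lemma \ref{POS} the
coefficient of $t^k$ in $L_0(t)$ is at least $\sharp B^\circ$. This proves
\eqref{key1}.
\end{proof}

\section{The jumps of Hodge numbers and signatures}\label{sec:4}

We now apply Proposition \ref{KEY} to the smallest possible changes of a
Newton polyhedron.

\begin{definition}
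A pair $\Gamma\subset\Gamma'$ of convenient Newton polyhedra is elementary if
$\Gamma'\setminus\Gamma$ contains exactly one lattice point $v$.
\end{definition}

Any inclusion $\Gamma\subsetneq\Gamma'$ of convenient Newton polyhedra is a
composition of elementary ones. Indeed, some vertex $v$ of $\Gamma'$ is not in
$\Gamma$. The convex hull of $(\Gamma'\cap\ZZ^N)\setminus\{v\}$ is a Newton
polyhedron which contains $\Gamma$ but not $v$. Since
$\Gamma'\setminus\Gamma$ contains only finitely many lattice points, repeating
this step leads to $\Gamma$.

Fix an elementary pair, and write $\varphi=\varphi_\Gamma$ and
$\varphi'=\varphi_{\Gamma'}$, so that $\varphi\leq\varphi'$. The point $v$ is a
vertex of $\Gamma'=\conv(\Gamma\cup\{v\})$. Hence
$C=\RR_+(\Gamma'-v)=\RR_+(\Gamma-v)$ is a pointed cone of the form
\eqref{cone}, with
\begin{equation}
J=\{i \mid v_i=0\},\qquad\A=\{a\in\A(\Gamma') \mid \langle a,v\rangle=1\}.
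\end{equation}
We call $a\in\A(\Gamma)$, and the corresponding facet of $\Gamma$, visible if
$\langle a,v\rangle<1$. Let $K$ be the union of the visible facets. For
$z\in C\setminus\{0\}$ the ray $v+\RR_+z$ meets $K$ exactly once, at the point
where it enters $\Gamma$. This point is $v+z/\psi(z)$, where
\begin{equation}\label{psi}
\psi(z)=\min_{a\ \text{visible}}
\frac{\langle a,z\rangle}{1-\langle a,v\rangle}.
\end{equation}
The cones over the faces of $K-v$ form a fan with support $C$, for which
$-\psi$ is strictly convex. Perform star subdivisions first at all vertices of
$K-v$, and then at all its other lattice points. We obtain a quasi-projective
simplicial fan $\Sigma$ (see \cite[Section 11.1]{CLS}). The lattice points of
$K-v$ are primitive, because the pair is elementary. So $B=(K-v)\cap\ZZ^N$,
and \eqref{psi} is the function $\psi$ of Section \ref{sec:3}.

\begin{lemma}\label{REG}
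Let $u\in\RR^N$, $s>0$ and $z=u-sv$. The following conditions are equivalent.
\begin{enumerate}
\item $u\in\RR_+^N$ and $\varphi(u)\leq s<\varphi'(u)$.
\item $z\in C^+$ and $\psi(z)\leq s$.
\end{enumerate}
If they hold, then $u_i>0$ for all $i\notin J$.
\end{lemma}

\begin{proof}
By homogeneity we may take $s=1$. Assume (i). Then $z\in C^+$ by the definition
of $J$ and $\A$. If $a\in\A(\Gamma)$ is not visible, then
$\langle a,\cdot\rangle\geq1$ on $\Gamma'$, and so
$\langle a,u\rangle\geq\varphi'(u)>1$. Hence $\langle a,u\rangle\leq1$ for some
visible $a$, which means that $\psi(z)\leq1$.

Assume (ii). For small $\varepsilon>0$ we have
$z-\varepsilon v\in C\setminus\{0\}$, so $z-\varepsilon v=\kappa(q-v)$ for some
$q\in\Gamma$ and $\kappa>0$. The point
\begin{equation}
q'=v+z/\kappa=q+(\varepsilon/\kappa)v
\end{equation}
lies in $\Gamma$ and satisfies $\varphi(q')>1$. So on the ray $v+\RR_+z$ it
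comes strictly after $v+z/\psi(z)$. As $\psi(z)\leq1$, the point $u$ lies in
the open segment between $v$ and $q'$. It follows that $u\in\RR_+^N$ and that
$u_i>0$ for $i\notin J$. The concavity of $\varphi'$ gives $\varphi'(u)>1$.
Finally $\varphi(u)\leq1$ by \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} (i)]
Put $N=n+1$. By Theorem \ref{SP} all the invariants depend only on the Newton
polyhedra, so it suffices to treat an elementary pair. For $s\geq0$ we have
$t^{\lceil s\rceil}=(1-t)\sum_{m\in\ZZ,\,m\geq s}t^m$. We apply Lemma
\ref{REG} for each integer $m\geq1$. For $E\subset J$ this gives
\begin{equation}
\sum_{u\in\ZZ_+^N,\ u_E=0}
\left(t^{\lceil\varphi(u)\rceil}-t^{\lceil\varphi'(u)\rceil}\right)
=\sum_{z\in C_E\cap C^+\cap\ZZ^N}t^{\lceil\psi(z)\rceil}.
\end{equation}
For $E\not\subset J$ the left hand side is zero, by the last assertion of the
lemma. Therefore
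\begin{equation}\label{jump}
H_\Gamma(t)-H_{\Gamma'}(t)=\Phi(t).
\end{equation}
By the same lemma with $s=1$, the number $\Delta p_g$ counts the lattice points
$z\in\Int C$ with $\psi(z)\leq1$. For such $z$, the point $v+z$ lies in
$\Gamma'\setminus\{v\}$, hence in $\Gamma$, and so $\psi(z)=1$. Thus
\begin{equation}\label{genus}
\Delta p_g=\sharp B^\circ.
\end{equation}
Now \eqref{key1} gives $\Delta h_k\geq\Delta p_g$ for $1\leq k\leq n$, and
$\Delta h_{n+1}\geq0$. The sum of these inequalities is \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SIG} (i)]
The second inequality is \eqref{mainineq}. By \eqref{sigma}, \eqref{null} and
\eqref{genus}, for the first one it suffices to show that
\begin{equation}\label{goal}
\Delta\mu+\Delta\mu_0\geq3\,\sharp B^\circ
\end{equation}
for an elementary pair in $\RR^3$. We call a facet of $C$ free if it is not one
of the $C_{\{i\}}$ $(i\in J)$. Let $r$ be the number of free facets, so that
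$r\geq3-\sharp J$. Let $e$ be the number of elements of $B$ in their relative
interiors. Set $\delta=1$ if $J=\emptyset$, and $\delta=0$ otherwise.

The fan $\Sigma$ is the cone over a triangulated polygon, with
$\sharp B^\circ$ interior vertices and $e+r+\sum_{i\in J}\nu_{\{i\}}$ boundary
edges. Euler's formula gives
\begin{equation}
\nu_\emptyset-\sum_{i\in J}\nu_{\{i\}}=2\,\sharp B^\circ+e+r-2.
\end{equation}
If $\sharp J=2$, then moreover $\nu_J=1$. So in each of the cases
$\sharp J=0,1,2$ we obtain from \eqref{key2} and \eqref{jump}
\begin{equation}\label{est1}
\Delta\mu\geq2\,\sharp B^\circ+e+\delta.
\end{equation}

Next we compare the weights in \eqref{null}. Let $u$ be a positive lattice
point.

\noindent(a) Suppose that $u\notin K\cup\{v\}$. If $u\notin\Gamma'$, both
weights are zero. Otherwise $u\in\Gamma$, and the inequalities defining the
facets of $\Gamma$ through $u$ hold on $\Gamma'$. So the two polyhedra coincide
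near $u$. In both cases $\omega_\Gamma(u)=\omega_{\Gamma'}(u)$.

\noindent(b) The point $v$ is positive if and only if $\delta=1$. Then
$\omega_\Gamma(v)=0$ and $\omega_{\Gamma'}(v)=1$.

\noindent(c) Suppose that $u\in K$, so that $\omega_\Gamma(u)\geq1$. If
$u-v\in B^\circ$, then $\omega_{\Gamma'}(u)=0$ by Lemma \ref{REG}. Otherwise
$u-v$ lies in a free facet of $C$, and $\omega_{\Gamma'}(u)=2$ is possible only
if it lies in the relative interior of that facet.

Summing over $u$, we get $\Delta\mu_0\geq\sharp B^\circ-e-\delta$. Together
with \eqref{est1} this proves \eqref{goal}.
\end{proof}

\begin{remark}
Both theorems remain true for non-convenient non-degenerate germs with isolated
critical points. Add $\sum_ic_ix_i^D$ to $f$ and $g$, with $D$ large and the
$c_i$ generic. This preserves the inclusion of the Newton polyhedra. It
preserves non-degeneracy by Bertini's theorem, and the right equivalence
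classes by finite determinacy.
\end{remark}

\section{Optimality of the constants}\label{sec:5}

In this section we construct elementary pairs with prescribed $C$ and $\psi$.
Let $C\subset\RR^d$ be a pointed rational polyhedral cone of dimension
$d\geq2$. Let $\psi$ be a minimum of finitely many integral linear forms,
positive on $C\setminus\{0\}$, such that $C\cap\{\psi=1\}$ is a union of
lattice polytopes. The interior of $C$ contains a basis of $\ZZ^d$. So after a
change of coordinates we may assume that
$\RR_+^d\setminus\{0\}\subset\Int C$.

\begin{lemma}\label{REAL}
Let $v\in\ZZ^d$ have sufficiently large coordinates, and put
$Q=(v+C)\cap\ZZ_+^d$. Then $\Gamma=\conv(Q\setminus\{v\})$ and
$\Gamma'=\conv(Q)$ form an elementary pair with $J=\emptyset$. Its associated
cone and function are $C$ and $\psi$.
\end{lemma}

\begin{proof}
The sets $Q$ and $Q\setminus\{v\}$ are stable under the addition of $\ZZ_+^d$.
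They do not contain $0$, since $C$ is pointed. They meet every axis, since the
unit vectors lie in $\Int C$. So $\Gamma$ and $\Gamma'$ are convenient Newton
polyhedra. As $\psi$ is concave and integral, $\Gamma$ is contained in
$v+(C\cap\{\psi\geq1\})$. As $v$ is large, $\Gamma$ contains
$v+(C\cap\{\psi=1\})$. The assertions follow.
\end{proof}

For $s\in\RR$ we denote by $\langle s\rangle$ the element of $(0,1]$ which is
congruent to $s$ modulo $\ZZ$.

\begin{proposition}\label{EX}
Let $n,m\geq2$ and $c_1,\ldots,c_n\in\ZZ$. Then there is a pair $f,g$ as in
Theorem \ref{MAIN} such that
\begin{equation}\label{ex}
\sum_k\Delta h_k\,t^k=\sum_{j=1}^{m-1}
t^{\lceil j/m+\langle jc_1/m\rangle+\cdots+\langle jc_n/m\rangle\rceil}.
\end{equation}
\end{proposition}

\begin{proof}
The linear forms $\lambda_1=z_1+\cdots+z_n$ and $\lambda_i=\lambda_1+z_i$
$(2\leq i\leq n)$ are a basis of the dual of $\ZZ^n$. Apply Lemma \ref{REAL} to
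$C=\{\lambda_1,\ldots,\lambda_n\geq0\}$ and $\psi=\sum_i\lambda_i$, choosing
$v$ so that $\lambda_i(v)\equiv c_i\pmod m$. Let $f_0$ and $g_0$ be
non-degenerate germs on $\CC^n$ with Newton polyhedra $\Gamma$ and $\Gamma'$.
Let $D(s)$ be the number of spectral numbers $\leq s$ of $f_0$ minus that of
$g_0$.

Let $P(s)$ be the number of $u\in\ZZ_+^n$ with
$\varphi(u)\leq s<\varphi'(u)$. By Lemma \ref{REG} these points are positive.
So only the term $E=\emptyset$ of \eqref{spec} contributes to $D(s)$, and
\begin{equation}
D(s)=\sum_{l=0}^n(-1)^l\binom nlP(s-l).
\end{equation}
By the same lemma, $P(s)$ counts the $u\in\ZZ^n$ for which the numbers
$\lambda_i(u-sv)$ are positive and have sum at most $s$. The positive values
of $\lambda_i(u-sv)$ are the elements of
$\langle-s\lambda_i(v)\rangle+\ZZ_+$. Put
$\theta(s)=\sum_i\langle-s\lambda_i(v)\rangle$. Then $P(s)$ is the coefficient
of $t^{\lfloor s-\theta(s)\rfloor}$ in $(1-t)^{-n-1}$. Since $\theta$ has
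period $1$, we find
\begin{equation}\label{step}
D(s)=\begin{cases}1&(s\geq\theta(s)),\\ 0&(s<\theta(s)).\end{cases}
\end{equation}

Now set $f=f_0+x_{n+1}^m$ and $g=g_0+x_{n+1}^m$. These germs are convenient and
non-degenerate, and $\Gamma_+(f)\subset\Gamma_+(g)$. By the Thom-Sebastiani
theorem \cite{SS}, their spectral numbers are obtained by adding $j/m$
$(1\leq j\leq m-1)$ to those of $f_0$ and $g_0$. Hence
\begin{equation}
\Delta h_1+\cdots+\Delta h_k=\sum_{j=1}^{m-1}D(k-j/m).
\end{equation}
As $\theta(k-j/m)=\sum_i\langle jc_i/m\rangle$, the formula \eqref{ex} follows
from \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} (ii)]
Take $m=n+1$ and $c_1=\cdots=c_n=1$. The right hand side of \eqref{ex} is then
$t+t^2+\cdots+t^n$.
\end{proof}

For $n=2$ and $v=(4,3)$ this construction gives
\begin{equation}
f=x_1^{10}+x_1^6x_2^2+x_1^3x_2^4+x_2^7+x_3^3,\qquad
g=x_1^{10}+x_1^4x_2^3+x_2^7+x_3^3,
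\end{equation}
with $(\mu,p_g)=(86,9)$ and $(84,8)$ respectively.

\begin{proof}[Proof of Theorem \ref{SIG} (ii)]
Let $C$ be the cone generated by
\begin{equation}
b_0=(0,0,1),\quad b_1=(k,0,1),\quad b_+=(0,1,2),\quad b_-=(1,-1,2),
\end{equation}
and let $\psi=z_3-|z_2|$. Then $C\cap\{\psi=1\}$ is the union of the two
triangles $b_0b_1b_+$ and $b_0b_1b_-$, which are not coplanar. Their lattice
points are the four generators of the edges of $C$ and the $k-1$ interior
points of the segment $b_0b_1$. After a change of coordinates, apply Lemma
\ref{REAL}, with $v$ so large that all points of $K$ are positive.

The fan $\Sigma$ has $2k$ maximal cones, all unimodular. Hence $\Delta\mu=2k$
by \eqref{box}, \eqref{jump} and Lemma \ref{FREE}, and $\Delta p_g=k-1$ by
\eqref{genus}. In \eqref{null}, the $k-1$ points of $v+B^\circ$ have weight $1$
for $\Gamma$ and $0$ for $\Gamma'$. The four corners of $K$ have weight $1$ for
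both. The remaining points are covered by (a) and (b) in Section \ref{sec:4}.
So $\Delta\mu_0=k-2$, and \eqref{sigma} gives
$\Delta\sigma=4(k-1)-2k-(k-2)=k-2$.
\end{proof}

We end with two consequences of Proposition \ref{EX} for the higher Hodge
numbers.

\begin{remark}
Let $\pi_k$ be the volume of $\{y\in[0,1]^{n+1} \mid \sum_iy_i\leq k\}$.
Eriksson and Freixas i Montplet \cite{EF} conjecture that
$\pi_k\mu-(h_1+\cdots+h_k)$ is positive for $1\leq k\leq n/2$. None of these
invariants is upper semicontinuous. Indeed, $\pi_s$ is a convex function of
$s\in[0,(n+1)/2]$, so $\pi_k\leq k/(n+1)$. For the pair in Theorem \ref{MAIN}
(ii), the jump of the invariant is $n\pi_k-k<0$.
\end{remark}

\begin{remark}
Let $q$ be an integer with $(n+2)/3\leq q\leq n/2$. Take $m=3$, and let exactly
$3q-n-2$ of the $c_i$ be $2$ and the others $1$. Then \eqref{ex} becomes
$t^q+t^{n+2-q}$. So $\Delta h_q=1$ while $\Delta h_{q+1}=0$, and Theorem
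\ref{MAIN} (i) has no analogue with $h_q$ in the place of $h_1=p_g$.
\end{remark}

\end{document}
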